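\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\sK}{\mathcal K}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\per}{\operatorname{per}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\title[Monodromy and algebraic relations]{The Lerch Transcendent:\\ Exact Monodromy and Algebraic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias and Li continued the Lerch transcendent $\Phi(s,z,c)$ in three variables and showed that it is single-valued on a two-step solvable covering. We determine its monodromy group exactly and classify the algebraic relations among its branches and their pullbacks. Let $s$ and $c$ be replaced by arbitrary holomorphic functions, and $z$ by an arbitrary meromorphic function, on an algebraic variety. Over the field of differentially algebraic functions, every algebraic relation among the resulting functions follows from the shift relation, the distribution relation and Lerch's transformation formula, apart from an explicit list of cases in which the function itself lies in that field. Consequently the known partial differential equation of $\Phi$ generates all others, the $D$-module of $\Phi$ is not holonomic, and the five-term relation of the dilogarithm does not deform in $s$ or $c$.
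\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lerch transcendent} is given for $|z|<1$ and $\Re(c)>0$ by
\[
\Phi(s,z,c):=\sum_{n=0}^\infty \frac{z^n}{(n+c)^s}.
\]
We write $e(\xi):=e^{2\pi i\xi}$ and $z=e(a)$. In the variables $(s,a,c)$ this is the Lerch zeta function. At $z=1$ it becomes the Hurwitz zeta function, and at $c=1$ it gives the series $\sum_{n\geq1} z^nn^{-s}$, which interpolates the polylogarithms $Li_m(z)$.

Hilbert suggested, and Ostrowski \cite{Os} proved, that the last series satisfies no algebraic partial differential equation. Lagarias and Li \cite{LL3} emphasized that the third variable changes this. One has
\begin{equation}\label{ladder}
(z\partial_z+c)\Phi(s,z,c)=\Phi(s-1,z,c),\qquad \partial_c\Phi(s,z,c)=-s\,\Phi(s+1,z,c),
\end{equation}
and therefore
\begin{equation}\label{pde}
L\Phi=0,\qquad L:=(z\partial_z+c)\partial_c+s .
\end{equation}

\subsection{Analytic continuation and monodromy}

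The main theorem of \cite{LL3} (Theorems 2.1 and 2.2 there) continues $\Phi$ along all paths in
\[
\mathcal N^\sharp:=\CC\times(\CC\smallsetminus\{0,1\})\times(\CC\smallsetminus\ZZ_{\le0}),
\]
and shows that it is single-valued on the covering fixed by the second commutator subgroup. This is an upper bound for the multivaluedness of $\Phi$. We supply lower bounds. The first is the exact monodromy group. The second, which is the main result, concerns the joint monodromy of any number of pullbacks of $\Phi$. It is so large that these pullbacks are algebraically independent unless a classical identity connects them.

\subsection{Functional equations}

The classical identities are the shift relation, the distribution relation and Lerch's transformation formula \cite[\S1.11]{Er}:
\begin{align}
\Phi(s,z,c)&=c^{-s}+z\,\Phi(s,z,c+1),\label{shift}\\
\Phi(s,z,c)&=N^{-s}\sum_{j=0}^{N-1}z^j\,\Phi\Big(s,z^N,\frac{c+j}N\Big),\label{dist}\\
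\Phi(1-s,e(a),c)&=\frac{\Gamma(s)e(-ac)}{(2\pi)^s}\Big\{e(\tfrac s4)\Phi(s,e(-c),a)+e(c-\tfrac s4)\Phi(s,e(c),1-a)\Big\}.\label{lerch}
\end{align}
They hold for suitable branches. At a positive integer $s=m$, formula \eqref{lerch} becomes, after renaming the variables,
\begin{equation}\label{inv}
\Phi(m,z,c)+\frac{(-1)^m}{z}\Phi\Big(m,\frac1z,1-c\Big)=\frac{(-\partial_c)^{m-1}}{(m-1)!}\,\frac{2\pi i\,e(-ac)}{1-e(-c)}.
\end{equation}
The polylogarithms satisfy many further equations. Lagarias and Li ask whether these survive deformation in $c$, and whether \eqref{pde} leads to a non-holonomic $D$-module \cite[\S9, (3) and (4)]{LL3}. We answer both questions.

\subsection{Prior work}

The monodromy formulas on which we rely are due to Lagarias and Li \cite{LL2}, \cite{LL3}, who also determined the complex vector space spanned by the branches. Kozuma \cite{Koz} later gave explicit formulas for the continuation. Differential transcendence in the variable $s$ is treated by Ostrowski \cite{Os} and by Amou and Katsurada \cite{AK}. Milnor \cite{Mi} characterized the Hurwitz zeta function and the polylogarithm through distribution relations. David, Hirata-Kohno and Kawashima \cite{DHK} prove linear independence of values of $\Phi$ for positive integer $s$ and rational $c$. Functional equations of classical polylogarithms were studied through the fundamental group by Wojtkowiak \cite{Wo}.

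Our main theorem is of Ax--Lindemann type. Results in this direction for the gamma function at algebraic arguments are due to Di Vizio and Pellarin \cite{DVP} and to Eterovi\'c, Padgett and Zhao \cite{EPZ}. We know of no earlier classification of the functional equations of $\Phi$.

\subsection{Present work}

The proof has three parts. Section 4 shows, by value distribution theory, that the winding numbers of a holomorphic curve about the branch loci satisfy few relations. Section 5 deduces that the monodromy functions are linearly independent, using Ax's theorem \cite{Ax} and Hilbert's irreducibility theorem. Section 6 passes from linear to algebraic independence.

Two standard devices are borrowed. One is the minimal polynomial argument of the Kolchin--Ostrowski theorem \cite{Ko}. The other is the minimization of a predimension, familiar from work of Hrushovski and Zilber (see \cite{Zi}). Section 8 says what is left open.

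\section{Summary of main results}

For a group $C$, write $C^{(I)}$ for the direct sum of copies of $C$ indexed by $I$, and $C\wr\ZZ=C^{(\ZZ)}\rtimes\ZZ$. The first result is a short complement to \cite[Theorem 3.5]{LL3}.

\begin{theorem}[Exact Monodromy Group]\label{thA}
The group of permutations of the branches of $\Phi$ induced by $\pi_1(\mathcal N^\sharp)$ is $(\ZZ\wr\ZZ)\times\ZZ^{(\NN)}$. For fixed $s\notin\ZZ$ it is $(C\wr\ZZ)\times C^{(\NN)}$, with $C\subset\CC^*$ generated by $e(s)$. For fixed $s\in\ZZ_{\ge1}$ it is $\ZZ\wr\ZZ$. In each case the stabilizer of the principal branch is the infinite cyclic group generated by the loop about $z=0$.
\end{theorem}

Now let $X$ be a smooth connected quasi-projective complex variety, for example $\CC^d$. Let $\sK$ be the field of \emph{all} meromorphic functions on the complex manifold $X$; no growth condition is imposed. An \emph{argument} is a triple $x=(s,z,c)$, with $s,c$ holomorphic on $X$ and $z\in\sK^*$, such that $(s,z)$ is not the constant $(1,1)$. We write $s\in\ZZ$ to mean that $s$ is a constant integer.

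The singular strata are allowed. If $z\equiv1$, then $\Phi(x)$ is the Hurwitz zeta function. If $c$ is a constant in $\ZZ_{\le0}$, the term with $n+c=0$ is omitted. We put $\Phi^{(j)}:=\partial_s^j\Phi$.

Finitely many branches are always considered on a small ball $U\subset X$, which may be shrunk. Let $\sD$ be the field of meromorphic functions on $U$ that are \emph{differentially algebraic} over $\sK$. This means that their derivatives of all orders, along rational vector fields, generate an extension of $\sK$ of finite transcendence degree. Thus $\sD$ contains everything obtained from $\sK$ by algebraic operations, exponentials, logarithms and integrations.

An argument is \emph{degenerate} in the following three cases:
\begin{itemize}
\item[(a)] $s\in\ZZ_{\le0}$;
\item[(b)] $s\in\ZZ_{\ge1}$, and $z$ or $c$ is constant;
\item[(c)] $z$ and $c$ are both constant.
\end{itemize}
With $z=e(a)$ and $z'=e(a')$, two arguments $x,x'$ are \emph{equivalent} if there are $k\in\ZZ$, $\rho\in\QQ^*$ and $\alpha,\beta\in\QQ$ such that
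\begin{align}
(s',a',c')&=(s+k,\ \rho a+\alpha,\ \rho^{-1}c+\beta),\quad\text{or}\label{E1}\\
(s',a',c')&=(k-s,\ -\rho c+\alpha,\ \rho^{-1}a+\beta)\quad\text{and } s\notin\ZZ.\label{E2}
\end{align}
To $x$ we attach a family $\sF(x)$ of functions, one branch being chosen for each member. For $s\notin\ZZ$ it consists of
\[
\Phi^{(j)}\big(s+k,\ z^\epsilon,\ \epsilon(c+\beta)\big),\qquad j\ge0,\quad k\in\ZZ,\quad\epsilon=\pm1,\quad\beta\in\QQ\cap[0,1).
\]
For $s\in\ZZ$ it consists of $\Phi(m,z,c+\beta)$, with $m\ge1$ and $\beta\in\QQ\cap[0,1)$.

\begin{theorem}[Algebraic Independence]\label{thB}
(1) If $x_1,\dots,x_r$ are pairwise inequivalent nondegenerate arguments, then the members of $\sF(x_1),\dots,\sF(x_r)$, taken together, are algebraically independent over $\sD$.

(2) If $X$ is a curve and $x$ is nondegenerate, then no branch of $\Phi(x)$ is single-valued on a finite tower of finite or infinite cyclic coverings of the complement of a closed discrete set.
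\end{theorem}

The families $\sF(x)$ are large enough to account for every function of this kind.

\begin{theorem}[All Functional Equations]\label{thC}
Let $y_1,\dots,y_N$ be branches of functions $\Phi^{(j)}(x)$ at arbitrary arguments, with $j=0$ whenever $s\in\ZZ$.

(1) Such a function lies in $\sD$ if and only if its argument is degenerate.

(2) The ideal of all polynomial relations among $y_1,\dots,y_N$ over $\sD$ is generated by relations of degree one. These are $\sD$-linear consequences of \eqref{shift}--\eqref{inv}, the monodromy formula \eqref{mon}, the $s$-derivatives of these identities, and part (1).
\end{theorem}

\begin{theorem}[All Differential Equations]\label{thD}
Let $s,z,c$ be independent variables.

(1) The ideal of differential polynomials over $\sD$ that vanish at $Y=\Phi$ is generated, as a differential ideal, by $LY$. The same holds in the variables $(z,c)$ for each fixed $s\notin\ZZ$. For fixed $s=m\ge1$ the ideal is generated by $LY$ and $(z\partial_z+c)^mY-(1-z)^{-1}$.

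(2) For fixed $s\notin\ZZ$, the annihilator of $\Phi$ in the Weyl algebra $A=\CC[z,c,\partial_z,\partial_c]$ is $AL$. Hence $A\Phi$ has dimension three and is not holonomic.
\end{theorem}

The polylogarithms with a fixed deformation parameter $c$ fall under case (b), and so require a smaller field than $\sD$. Let $\mathcal P$ be generated over $\sK$ by all $u^\gamma$, $\log u$ and $Li_m(u)$, where $u$ is an algebraic function on $X$, $\gamma\in\CC$ and $m\geq1$. If $z$ is a rational function and $c\in\QQ$, then $\Phi(m,z,c)\in\mathcal P$.

\begin{theorem}[Deformed Polylogarithms]\label{thE}
Let $x_l=(1,z_l,c_l)$, $1\le l\le r$, be pairwise inequivalent, with $z_l$ a nonconstant rational function on $X$ and $c_l\in\CC\smallsetminus\QQ$. Then the members of $\sF(x_1),\dots,\sF(x_r)$ are algebraically independent over $\mathcal P$.
\end{theorem}

The five-term relation connects the dilogarithms of the functions $R_1,\dots,R_5$ given by
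\[
v_1,\quad v_2,\quad\frac{v_1}{1-v_2},\quad\frac{v_2}{1-v_1},\quad\frac{v_1v_2}{(1-v_1)(1-v_2)}.
\]

\begin{cor}[Rigidity of the Five-Term Relation]\label{corF}
Let $x_l=(s_l,z_l,c_l)$, $1\le l\le5$, be arguments on $\CC^3$, with coordinates $(v_1,v_2,t)$, that restrict to $(2,R_l,1)$ at $t=0$. If each pair $(s_l,c_l)$ is nonconstant, then the five functions $\Phi(x_l)$ are algebraically independent over $\sD$. For fixed $c\notin\QQ$, the five functions $\Phi(2,R_l,c)$ are algebraically independent over $\mathcal P$.
\end{cor}

\section{Monodromy of the Lerch transcendent}

Define
\[
\phi_n:=e(na)(n+c)^{-s},\qquad \psi_n:=\Gamma(1-s)\,e(-c(n+a))\,\big(-2\pi i(n+a)\big)^{s-1}.
\]
When $s$ is fixed at an integer $m\ge1$, use instead
\[
\psi_n:=-\frac{(2\pi i(n+a))^{m-1}}{(m-1)!}\,e(-c(n+a))\log(n+a).
\]
The next lemma restates the formulas of \cite[\S4]{LL2} and \cite[\S3]{LL3} in our normalization.

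\begin{lemma}\label{lemmon}
Fix a branch of $\Phi$ and a determination of $a$. One can choose branches of the $\phi_n$ and $\psi_n$ so that, for continuation along any loop $g$ in the variables $(s,a,c)$,
\begin{equation}\label{mon}
(g-1)\Phi=\sum_{n\ge0}(g-1)\phi_n+\sum_{n\in\ZZ}(g-1)\psi_n .
\end{equation}
Only finitely many terms are nonzero. For these branches, $\arg(n+c)\to0$ as $n\to+\infty$, and $\arg(-2\pi i(n+a))\to\mp\pi/2$ as $n\to\pm\infty$.
\end{lemma}

\begin{proof}
For $\Re(s)<0$, $\Im(a)>0$ and $0<c<1$, one has $\Phi=\sum_{n\ge0}\phi_n=\sum_{n\in\ZZ}\psi_n$ with principal values \cite[1.11(6)]{Er}. The first series may be continued termwise along loops in $c$, and the second along loops in $a$. Also $\phi_n$ is single-valued in $a$, and $\psi_n$ is single-valued in $c$. This gives \eqref{mon} for the principal branch, and the identity theorem removes the restrictions on the variables. Letting $s\to m$ gives the integer case.

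Every other branch, with any determination of $a$, is reached along a compact path. Along such a path the arguments with $|n|$ large change by $o(1)$.
\end{proof}

Formula \eqref{mon} also holds on the singular strata, with the terms belonging to the constant variable deleted. For $z\equiv1$ this follows from the series, and for $c\in\ZZ_{\le0}$ it follows from \eqref{shift}. It may be differentiated in $s$. In particular, two branches of $\Phi^{(j)}(x)$ with $s\notin\ZZ$, or of $\Phi(x)$ with $s\in\ZZ$, differ by an element of $\sD$.

\begin{proof}[Proof of Theorem \ref{thA}]
The loop $Z_0$ about $z=0$ fixes the principal branch and each $\phi_n$, and sends $\psi_n$ to $\psi_{n+1}$. Together with the loops in $(s,a,c)$ it generates $\pi_1(\mathcal N^\sharp)$. So for $s\notin\ZZ$ the branches are
\[
\Phi+\sum_{n\in\ZZ}(e(k_ns)-1)\psi_n+\sum_{n\ge0}(e(-l_ns)-1)\phi_n,\qquad (k,l)\in\ZZ^{(\ZZ)}\times\ZZ^{(\NN)}.
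\]
Loops in $(s,a,c)$ act by all translations of $(k,l)$, and $Z_0$ shifts the sequence $k$. The $\phi_n$ and $\psi_n$ transform by distinct characters under the former loops, so they are linearly independent over the functions of $s$. Hence a branch determines the functions $e(k_ns)$ and $e(l_ns)$. This proves the assertions for variable $s$ and for fixed $s\notin\ZZ$.

For $s=m\geq 1$ the branches are
\[
\Phi-\frac{(2\pi i)^m}{(m-1)!}\sum_n k_n(n+a)^{m-1}e(-c(n+a)).
\]
These are distinct as functions of $c$, and the same argument applies.
\end{proof}

\section{Winding numbers along a curve}

In Sections 4 and 5, $X$ is a smooth affine curve. (Deleting a point from a compact curve only enlarges $\sK$ and $\sD$.)

\subsection{Notation and classical results}

Let $\mathcal A$ be the $\QQ$-vector space of multivalued functions $\frac{\rho}{2\pi i}\log z$, with $\rho\in\QQ$ and $z\in\sK^*$. It contains the holomorphic functions on $X$, and these are its only single-valued members. Fix nonconstant $f_1,\dots,f_h\in\mathcal A$ with $e(f_\nu)\in\sK$, such that
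\begin{equation}\label{aff}
f_\mu\notin\QQ f_\nu+\QQ\qquad(\mu\ne\nu).
\end{equation}
Let $\Sigma\subset X$ be a closed discrete set containing all points where some $e(f_\nu)$ is $0$, $1$ or $\infty$. The group $G=\pi_1(X\smallsetminus\Sigma)$ acts on the field $\Omega$ of meromorphic functions on the universal cover.

Write $gf_\nu=f_\nu+\per_\nu(g)$. Let $G_\nu$ be the kernel of $\per_\nu:G\to\ZZ$, and put $G_0=\bigcap_\nu G_\nu$. For an index $\iota=(\nu,n)$ with $n\in\ZZ$, put
\[
u_\iota=f_\nu+n,\qquad\theta_\iota=\log u_\iota,\qquad g\theta_\iota=\theta_\iota+2\pi i\,w_\iota(g)\quad(g\in G_\nu).
\]
We choose the logarithms so that, at the base point, $\Im\theta_{\nu,n}$ tends to $0$ as $n\to+\infty$ and to $\pi$ as $n\to-\infty$. For each $g$, only finitely many of the winding numbers $w_\iota(g)$ are nonzero. Call a subgroup $H\subset G_0$ \emph{large} if $G_0$ is generated by $H$ and finitely many further elements.

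We use three classical results.

(N) \emph{Nevanlinna theory} \cite{Ha}, for functions meromorphic on $|t|\ge r_0$, where $t=\infty$ is a puncture. The first main theorem holds with error $O(\log r)$. The lemma on the logarithmic derivative and the second main theorem hold with error $O(\log(rT(r)))$, outside a set of finite measure. One has $T(r)=O(\log r)$ only if the singularity is not essential.

(B) \emph{Borel's theorem.} If $b_1,\dots,b_N$ are holomorphic on $X$ and distinct modulo constants, then the $e(b_l)$ are linearly independent over $\CC$. Indeed, in a minimal relation the ratios $e(b_l-b_{l'})$ are meromorphic at each puncture \cite{Gr}, so $b_l-b_{l'}$ is bounded and hence constant.

(P) \emph{Picard's theorem for Riemann surfaces} \cite{Ro}. A holomorphic map from the punctured disk to a Riemann surface other than the sphere, the plane, the punctured plane or a torus extends to the disk, possibly after a point is added to the surface. Apply this at each puncture of $X$. It shows that the target of any nonconstant holomorphic map from $X$ to a Riemann surface is a compact surface with finitely many points removed.

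\subsection{Roots and logarithms on a cyclic cover}

In this subsection $f\in\mathcal A$ has period group exactly $\ZZ$, so that $z=e(f)\in\sK$. Let $h_1,\dots,h_N$ be distinct holomorphic functions on $X$, with $N\geq 1$, and let $m_1,\dots,m_N$ be nonzero integers. Put
\[
u=\prod_l(f+h_l)^{m_l},\qquad z_l=e(f+h_l).
\]
Assume that $z_l\ne0,1,\infty$ outside $\Sigma$. Let $Y$ be the infinite cyclic cover of $X\smallsetminus\Sigma$ on which $f$ is single-valued, and let $\tau$ be the deck transformation with $f\circ\tau=f+1$.

\begin{lemma}\label{lemroot}
If all $h_l$ are constant and $p$ is a prime not dividing $m_1$, then $u$ has no single-valued $p$-th root on $Y$.
\end{lemma}

\begin{proof}
Suppose it has one. Then so do all the translates $u\circ\tau^j$.

Regard $f$ and the functions $(u\circ\tau^j)^{1/p}$ as multivalued functions of $z$ on $\CC^*\smallsetminus S$, where $S=\{e(-h_l)\}$. Let $\Pi$ be their joint monodromy group, and let $\Pi_0$ be the normal subgroup fixing $f$. Then $\Pi/\Pi_0=\ZZ$. Winding numbers embed $\Pi_0$ in $(\ZZ/p)^{(\ZZ)}$, and conjugation acts by shifts. The local monodromy at $e(-h_1)$ is a nontrivial element of $\Pi_0$, so $\Pi_0$ is infinite. The image $\Pi'$ of $G$ in $\Pi$ maps onto $\ZZ$, and $\Pi'\cap\Pi_0=1$ by our supposition.

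Take the covering of $\CC^*\smallsetminus S$ with fiber $\Pi/\Pi'\simeq\Pi_0$. Add a point for each finite cycle of the local monodromies at $S\cup\{0,\infty\}$. This gives a Riemann surface $R$ with a meromorphic function $\varpi$ of infinite degree, and $z$ factors as $X\to R\xrightarrow{\varpi}\mathbb P^1$. By (P), $R$ is a compact surface minus a finite set. So $\varpi$ has an essential singularity at one of the punctures.

The local monodromy at $e(-h_1)$ has no fixed point on the fiber, so $\varpi-e(-h_1)$ has no simple zero. The local monodromy $\gamma$ at $0$ or $\infty$ maps to $\pm1$ in $\ZZ$. Suppose that $\gamma^M$, with $M\geq1$, fixes $b\Pi'$ and $b'\Pi'$, where $b,b'\in\Pi_0$. Then $b^{-1}\gamma^Mb$ and $b'^{-1}\gamma^Mb'$ lie in $\Pi'$ and have the same image in $\ZZ$, so they are equal. Thus $b'b^{-1}$ is invariant under the shift by $M$. As it has finite support, $b=b'$. Hence $\varpi$ has at most one zero and at most one pole.

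The second main theorem at the essential singularity now gives $T(r)\le\frac12T(r)+O(\log(rT(r)))$ outside a set of finite measure. This is impossible.
\end{proof}

\begin{lemma}\label{lemlog}
The function $u$ has no single-valued logarithm on $Y$.
\end{lemma}

\begin{proof}
Suppose it has one. We show that the differences $h_l-h_{l'}$ are constant. After absorbing $h_1$ into $f$, this contradicts Lemma \ref{lemroot}.

\emph{Step 1: auxiliary functions.} For $y\in Y$, choose a path $\lambda$ from $y$ to $\tau y$, and form the chain $\gamma_y=\sum_lm_l\,(f+h_l)\circ\lambda$ in $\CC\smallsetminus\ZZ$. Changing $\lambda$ by a loop changes $\gamma_y$ by a cycle. The winding number of this cycle about $-j$ is that of $u\circ\tau^j$ along the loop, which is zero. So
\[
E_k(y):=\int_{\gamma_y}(\xi-f(y))^k\frac{e(\xi)}{1-e(\xi)}\,d\xi\qquad(k\ge0)
\]
is well defined. It is $\tau$-invariant, because we may take $\gamma_{\tau y}=\gamma_y+1$. Thus $E_k$ is holomorphic on $X\smallsetminus\Sigma$. Differentiation gives
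\begin{equation}\label{ode}
dE_k=-kE_{k-1}\,df+\sum_lm_l\big((h_l+1)^k-h_l^k\big)\omega_l,\qquad\omega_l=\frac1{2\pi i}\frac{dz_l}{1-z_l}.
\end{equation}
If $E_{k-1}$ is holomorphic on $X$, the right side has at most simple poles. Their residues vanish, since $E_k$ is single-valued. By induction, every $E_k$ is holomorphic on $X$.

The polynomials $(\xi+1)^k-\xi^k$ span $\CC[\xi]$. If all $E_k$ were zero, then \eqref{ode} would give $\sum_l m_lh_l^k\omega_l=0$ for all $k$. This is impossible, since the $h_l$ are distinct and $\omega_l\neq 0$. So some $E=E_k$ is nonzero.

\emph{Step 2: the points where $z_l=0,1,\infty$.} All the $z_l$ have the same zeros and poles as $z$. At a zero of $z$ the $\omega_l$ are holomorphic and $df$ has nonzero residue. The vanishing of the residue of $dE_{k+1}$ shows that $E$ vanishes there. The same construction applied to $-f$ and $-h_l$ gives a nonzero holomorphic function $\tilde E$ that vanishes at the poles of $z$.

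At a point $P$ with $z(P)\ne0,\infty$, the vanishing of the residues in \eqref{ode} gives
\[
\sum_lm_l\operatorname{ord}_P(1-z_l)\,h_l(P)^k=0\qquad(k\ge0).
\]
Hence every solution of $z_l=1$ is a zero of $\tilde h:=\prod_{l<l'}(h_l-h_{l'})$.

\emph{Step 3: growth.} Suppose some $h_l-h_{l'}$ is nonconstant. Choose a puncture $t=\infty$ at which it is unbounded, and put $T(r)=\sum_lT(r,z_l)$. Since $e(h_l-h_{l'})=z_l/z_{l'}$, we have $T(r)\gg r$.

Call a function $\varphi$ \emph{small} if $m(r,\varphi)=O((\log T(r))^C)$ for some $C$, outside a set of finite logarithmic measure. Small functions form a ring. Moreover, if $\varphi$ is holomorphic on $|t|\geq r_0$ and $\varphi'$ is small, then $\varphi$ is small. To see this, subtract a function holomorphic at $\infty$, so that $\varphi$ is entire. Borel's growth lemma and the Poisson--Jensen formula give $\log\max_{|t|=r}|\varphi'|=O(1+m(r,\varphi')^2)$ outside such a set. Now integrate along radii.

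Absorbing $h_1$ into $f$ at the outset, we may assume that $z=z_1$. By the lemma on the logarithmic derivative, $f'$, $h_l'$ and $\omega_l/dt$ are small. Hence the $h_l$ are small, and then so are all the $E_k$, by \eqref{ode}. Likewise $\tilde E$ is small.

Step 2 and the first main theorem show that the zeros, poles and $1$-points of each $z_l$, counted without multiplicity, have counting function $O((\log T(r))^C)$. The second main theorem gives $T(r)=O((\log T(r))^C)$ on an unbounded set, which is absurd.
\end{proof}

\subsection{Relations among winding numbers}

For a family $m=(m_\iota)$ of elements of $\Omega$ and for $\tau\in G$, put
\[
(D_\tau m)_{\nu,n}=m_{\nu,\,n+\per_\nu(\tau)}-m_{\nu,n}.
\]
We call $n\mapsto m_{\nu,n}$ the \emph{row} $\nu$ of $m$. Since $w_{\nu,n}(\tau g\tau^{-1})=w_{\nu,\,n-\per_\nu(\tau)}(g)$, we have
\begin{equation}\label{comm}
\sum_\iota(D_\tau m)_\iota\,w_\iota(g)=\sum_\iota m_\iota\,w_\iota(\tau g\tau^{-1}g^{-1}),
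\end{equation}
provided that $g\in G_\nu$ for every nonzero row $\nu$.

\begin{lemma}\label{lemsep}
Suppose $\sum m_\iota w_\iota=0$ on $G_0$, and $\per_\nu\ne0$. Suppose that the row $\nu$ is not annihilated by any product of operators $D_\tau$ with $\tau\notin G_\nu$. Then some such product takes $m$ to a nonzero family $m'$, supported on rows $\mu$ with $G_\mu=G_\nu$, for which $\sum m'_\iota w_\iota=0$ on $G_\nu$.
\end{lemma}

\begin{proof}
By \eqref{comm}, each $D_\tau$ preserves relations on $G_0$. If $G_\mu\ne G_\nu$, there is $\tau\in G_\mu\smallsetminus G_\nu$, and $D_\tau$ annihilates the row $\mu$. After removing these rows, apply one more $D_\tau$ with $\tau\notin G_\nu$. Since $G_0$ contains all commutators, \eqref{comm} gives a relation on $G_\nu$.
\end{proof}

For the rows with $G_\mu=G_\nu\ne G$, choose $f\in\QQ f_\nu$ with period group $\ZZ$. Then
\begin{equation}\label{normal}
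u_{\mu,n}=\rho_\mu\,(f+h_\mu+n/\rho_\mu),
\end{equation}
where $\rho_\mu$ is a nonzero integer and $h_\mu$ is holomorphic on $X$. By \eqref{aff}, the functions $h_\mu+n/\rho_\mu$ are pairwise distinct.

\begin{prop}\label{propwind}
Let $H$ be large.

(1) Given $\nu$ and a prime $p$, for all but finitely many $n$ there is $g\in H$ with $p\nmid w_{\nu,n}(g)$.

(2) The group of finite products $\prod u_\iota^{m_\iota}$, with $m_\iota\in\ZZ$ and $\sum m_\iota w_\iota=0$ on $H$, has finite rank modulo constants.
\end{prop}

\begin{proof}
(1) The group $G_\nu$ is generated by $H$ and finitely many elements. So only finitely many homomorphisms $G_\nu\to\ZZ/p$ vanish on $H$. It suffices to show that the $w_{\nu,n}$ are pairwise distinct modulo $p$, after finitely many $n$ are discarded.

If $\per_\nu\ne0$, apply Lemma \ref{lemroot} to $u_{\nu,n}/u_{\nu,n'}$, using \eqref{normal}. If $\per_\nu=0$, then $f_\nu$ is holomorphic on $X$, and $f_\nu+n$ has a simple zero for all but finitely many $n$. This is clear if $f_\nu$ is rational, and otherwise follows from the second main theorem. A small loop about that zero has $w_{\nu,n}=1$, and $w_{\nu,n'}=0$ for $n'\ne n$.

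(2) The homomorphisms $G_0\to\ZZ$ that vanish on $H$ form a group of finite rank, so we may assume $H=G_0$. Suppose a finite relation has a nonzero row $\nu$ with $\per_\nu\ne0$. Then Lemma \ref{lemsep} applies, and by \eqref{normal} its conclusion contradicts Lemma \ref{lemlog}.

So only rows with $\per_\nu=0$ occur. As $G/G_0$ is finitely generated, we may again discard a finite rank and assume that the relation holds on $G$. The product is then of the form $e(b)$, with $b$ holomorphic on $X$. By (B), such functions are algebraically independent if they are multiplicatively independent modulo constants. They lie in $\CC(f_1,\dots,f_h)$, so their rank is at most $h$.
\end{proof}

\section{Linear independence of monodromy functions}

\subsection{Two lemmas on valuations}

Let $F\subset\Omega$ be a finitely generated extension of $\CC$ containing the $f_\nu$. All valuations are trivial on $\CC$.

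\begin{lemma}\label{lemval}
Let $\eta_1,\dots,\eta_t\in F^*$, and let $I_1\subset\{1,\dots,h\}$ be nonempty. There is $\nu\in I_1$ with the following property. For all $n$ outside a set of density zero, some valuation $v:F^*\to\ZZ$ satisfies $v(u_{\nu,n})=1$, $v(\eta_j)=0$ for all $j$, and $v(u_\kappa)=0$ for all other $\kappa\in I_1\times\ZZ$.
\end{lemma}

\begin{proof}
Choose $\nu\in I_1$ so that no $f_\mu$ with $\mu\in I_1$ is a polynomial of degree at least two in $f_\nu$. This is possible because degrees multiply under composition. Take a smooth affine model of $F$ on which the $f_\mu$ are regular and the $\eta_j$ are units. For all but finitely many $n$, the divisor $f_\nu=-n$ is nonempty and reduced. Let $v$ be the valuation of one of its components. For each $\mu\in I_1\smallsetminus\{\nu\}$ we must exclude those $n$ for which $f_\mu$ is a constant integer on this component.

If $f_\mu$ and $f_\nu$ are algebraically independent, then $df_\mu\wedge df_\nu\neq0$ vanishes along each such component, so there are only finitely many. Otherwise let $Q(f_\nu,f_\mu)=0$, with $Q$ irreducible over $\CC$. If there are infinitely many such $n$, then $Q$ has infinitely many rational zeros, so we may take it over $\QQ$.

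Suppose $Q$ had degree one in its second variable. Then $f_\mu$ would be a rational function of $f_\nu$ over $\QQ$ taking integer values at infinitely many integers, and hence a polynomial. This is excluded by \eqref{aff} and the choice of $\nu$. So the degree is at least two. By Hilbert's irreducibility theorem \cite[Ch.~9]{Se}, the integers $n$ for which $Q(-n,\cdot)$ has a rational root have density zero.
\end{proof}

Let $W\subset F$ be a finite-dimensional $\QQ$-vector space of holomorphic functions on $X$, with $1\in W$. For a finite set $J$ of indices put
\[
V_J=\CC+\sum_{\kappa\in J}W\theta_\kappa,\qquad F_J=F(V_J,e^{V_J}).
\]

\begin{lemma}\label{lemax}
There exist a finite set $J_0$, a finitely generated extension $F'\subset\Omega$ of $F$, and $\eta_1,\dots,\eta_t\in F'^*$ with the following property. Let $J\supset J_0$ be finite and let $\iota\notin J$. Suppose that a valuation $v:F'^*\to\ZZ$ vanishes on the $\eta_j$ and on all $u_\kappa$ with $\kappa\in J$, and that $v(u_\iota)=1$. Then the functions $\theta_\iota^{\,j}e^{\sigma\theta_\iota}$, where $j\ge0$ and $\sigma$ runs over representatives of $W/\ZZ$, are linearly independent over $F_J$.
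\end{lemma}

\begin{proof}
Ax's theorem \cite{Ax} says that $\trdeg_\CC\CC(y_1,\dots,y_D,e^{y_1},\dots,e^{y_D})\geq D+1$ for holomorphic functions $y_1,\dots,y_D$, $D\geq1$, that are $\QQ$-linearly independent modulo constants. Hence
\[
\delta(J):=\trdeg_FF_J-\dim_\QQ(V_J/\CC)\ \ge\ -\trdeg_\CC F.
\]
Let $J'=J\cup\{\kappa\}$. Choose $B\subset W$ so that the $\sigma\theta_\kappa$, $\sigma\in B$, form a basis of $V_{J'}/V_J$, and so that $1\in B$ unless $\theta_\kappa\in V_J$. Consider the $|B|$ elements
\begin{equation}\label{new}
e^{\sigma\theta_\kappa}\quad(\sigma\in B,\ \sigma\ne1),\qquad\text{and $\theta_\kappa$ if $1\in B$}.
\end{equation}
The field $F_{J'}$ is obtained from $F_J$ by adjoining these elements, roots of the exponentials among them, and roots of $u_\kappa$. So $\delta(J')\le\delta(J)$, with equality exactly when the elements \eqref{new} are algebraically independent over $F_J$.

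Choose $J_0$ minimizing $\delta$. Then equality holds at every step with $J\supset J_0$. Let the $\eta_j$ be the exponentials of a basis of $V_{J_0}$ modulo $\CC$, and put $F'=F(V_{J_0},\eta_1,\dots,\eta_t)$.

A valuation of residue characteristic zero extends with the same value group when a root of a unit is adjoined. It also does so when a transcendental element is adjoined and declared a unit. Therefore $v$ extends to $F_{J_0}$, and then step by step to $F_J$, with value group $\ZZ$.

It follows that $u_\iota^{1/2}\notin F_J$, so that $\theta_\iota\notin V_J$. By the equality case, $\theta_\iota$ is transcendental over $F_J$. Hence, for $\kappa=\iota$, the set $B$ is a basis of $W$. Let $W'$ be the span of $B\smallsetminus\{1\}$. The functions $\theta_\iota^{\,j}e^{\sigma\theta_\iota}$ with $\sigma\in W'$ are linearly independent over $F_J$, and $v$ extends with value group $\ZZ$ to the field they generate. The powers $u_\iota^\rho$ with $\rho\in\QQ\cap[0,1)$ are linearly independent over that field, since their valuations are distinct modulo $\ZZ$. The lemma follows.
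\end{proof}

\subsection{The independence statement}

Let $x_1,\dots,x_r$ be as in Theorem \ref{thB}, and fix finitely many members of the families $\sF(x_l)$. Take one function from each $\QQ$-affine class of the nonconstant $a_l$ and $c_l$, and multiply it by a sufficiently divisible integer. This gives $f_1,\dots,f_h$ as in Section 4, such that every nonconstant coordinate $a$ or $c$ of a chosen member has the form
\begin{equation}\label{form}
(f_\nu+n_0)/d,\qquad n_0,d\in\ZZ,\quad d\ne0.
\end{equation}
The chosen members lie in $\Omega$, and \eqref{mon} applies to every $g\in G_0$.

\begin{prop}\label{proplin}
Let $H$ be large. Suppose that $\lambda_y\in\Omega$ satisfy $\sum_y\lambda_y\,(g-1)y=0$ for all $g\in H$, where $y$ runs over the chosen members. Then all $\lambda_y=0$.
\end{prop}

\begin{proof}
\emph{Step 1: collecting terms.} Let $S$ be a set of representatives modulo $\ZZ$ of the functions $\pm s_l$ with $s_l\notin\ZZ$, and let $W$ be the $\QQ$-span of $1$ and $S$. By \eqref{mon}, the hypothesis reads
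\begin{equation}\label{main}
\sum_\iota\sum_{\sigma\in S}\Big(e(\sigma w_\iota)P_{\iota,\sigma}(\theta_\iota+2\pi iw_\iota)-P_{\iota,\sigma}(\theta_\iota)\Big)e^{\sigma\theta_\iota}+\sum_\iota\Lambda_\iota w_\iota=0,
\end{equation}
where $w_\iota=w_\iota(g)$ and $g\in H$. The polynomials $P_{\iota,\sigma}$ come from the members with $s\notin\ZZ$, and the $\Lambda_\iota$ come from the others.

All coefficients lie in one finitely generated field $F$. Indeed, it suffices to adjoin to $\CC$ the $\lambda_y$, $f_\nu$, $\sigma$, $e(\sigma)$, and finitely many functions of the forms $e(ac)$, $e(a/d)$, $e(c/d)$, $\Gamma^{(j)}(1-s)$ and $e^{\gamma s}$ with $\gamma\in\CC$.

Expand the indicator function of $n\equiv n_0\pmod d$ in roots of unity, and use the last assertion of Lemma \ref{lemmon}. For $n\gg0$, and separately for $n\ll0$, we obtain
\begin{equation}\label{exppoly}
P_{(\nu,n),\sigma}=\sum_{b,k}p_{b,k}\,e(nb)\,(f_\nu+n)^k .
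\end{equation}
The sum is finite, with $k\in\ZZ$. The \emph{frequencies} $b$ are distinct modulo $\ZZ$, and the polynomials $p_{b,k}$ over $F$ do not depend on $n$. Similarly $\Lambda_{\nu,n}$ has the form \eqref{exppoly} for all $n$, with $k\ge0$ and $p_{b,k}\in F$.

If an expression \eqref{exppoly} vanishes on arbitrarily long runs of consecutive integers, then all its $p_{b,k}$ vanish. For after multiplication by a power of $f_\nu+n$ it is an exponential polynomial in $n$, and so satisfies a linear recurrence. This applies in particular if it vanishes on a half-line outside a set of density zero.

\emph{Step 2: $P_{\iota,\sigma}=0$ for $|n|$ large.} Suppose not, and let $I_1$ be the set of rows $\nu$ having a nonzero coefficient in \eqref{exppoly}. Outside these rows, only finitely many indices $\kappa$ have some $P_{\kappa,\sigma}\ne0$. Take $J_0$, $F'$ and the $\eta_j$ from Lemma \ref{lemax}. Add to the list of the $\eta_j$ the functions $u_\kappa$ for these finitely many $\kappa$ and for $\kappa\in J_0$. Apply Lemma \ref{lemval} to $F'$, obtaining $\nu\in I_1$.

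Fix $\sigma\in S$. Since $\sigma\notin\ZZ$, Proposition \ref{propwind}(1) shows that, for all but finitely many $n$, some $g\in H$ has $e(\sigma w_{\nu,n}(g))\ne1$. (If $\sigma$ is rational, take $p$ dividing its denominator.) So for all $n$ outside a set of density zero we have both such a $g$ and a valuation as in Lemma \ref{lemval}.

Put $\iota=(\nu,n)$. Let $J$ consist of $J_0$ and the indices $\kappa\ne\iota$ that contribute to the first sum in \eqref{main}. Every term of \eqref{main}, other than those of the first sum with index $\iota$, lies in $F_J$. By Lemma \ref{lemax}, the polynomial
\[
e(\sigma w_\iota)P_{\iota,\sigma}(\Theta+2\pi iw_\iota)-P_{\iota,\sigma}(\Theta)
\]
is zero. Comparing leading coefficients gives $P_{\iota,\sigma}=0$. By Step 1, all the coefficients in row $\nu$ vanish, contrary to $\nu\in I_1$.

\emph{Step 3: members with $s\notin\ZZ$.} A member with coordinates $(s,a,c)$ contributes to \eqref{main} through three \emph{tails}: the $\phi_n$, the $\psi_n$ with $n\to+\infty$, and the $\psi_n$ with $n\to-\infty$. Before differentiation in $s$, and up to factors independent of $n$, each is a sequence $e(nb)(n+q)^{-s'}$ with $n\to+\infty$, where
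\[
(s',b,q)=(s,a,c),\qquad(1-s,-c,a),\qquad(1-s,c,-a).
\]
Tails with $q$ constant contribute nothing. If $q$ has the form \eqref{form}, the tail contributes only to row $\nu$, on the half-line given by the sign of $d$, with $\sigma\equiv-s'\pmod\ZZ$ and with frequencies in $b/d+\QQ$. So two tails can contribute to the same coefficient in \eqref{exppoly} only if their triples are related by \eqref{E1} with $\rho>0$. Call such tails \emph{linked}. By Step 2, the total contribution of each class of linked tails is zero for large $n$.

Tails from different families are not linked, because the $x_l$ are inequivalent. Now fix $x_l=(s,z,c)$. Up to additive constants, the pair $(b,q)$ of a tail in $\sF(x_l)$ is one of $\pm(a,c)$, $\pm(-c,a)$. Tails with different pairs in this list are not linked, since otherwise differentiation would give $da=dc=0$. Write $\lambda_{j,k,\epsilon,\beta}$ for the coefficients in this family.

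Suppose that $c$ is nonconstant. Then the $\phi$-tails with a given $\epsilon$ form one class, and different $\beta$ contribute to different indices. With $q=\epsilon(c+\beta)$, we get the identity of polynomials
\[
\sum_{j,k}\lambda_{j,k,\epsilon,\beta}\,(n+q)^{-k}(-\Theta)^j=0
\]
for all large $n$. Hence all these coefficients vanish.

Suppose that $c$ is constant, so that $a$ is not. The member $(j,k,\epsilon,\beta)$ contributes at $\log(n+a)$ the $j$-th $s$-derivative of
\[
\Gamma(1-s-k)\,e(-(c+\beta)(n+a))\,\big(-2\pi i\epsilon(n+a)\big)^{s+k-1}.
\]
Different $\beta$ have different frequencies, and different $k$ give different powers of $n+a$. So we may fix $\beta$ and $k$. Suppose that some pair $\lambda_\pm=\lambda_{j,k,\pm1,\beta}$ is nonzero, and take $j$ maximal. Put $\chi=e((s+k-1)/4)$. By Lemma \ref{lemmon}, the coefficient of the $j$-th power of the logarithm gives, for $n\to+\infty$ and $n\to-\infty$ respectively,
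\[
\chi^{-1}\lambda_++\chi\lambda_-=0,\qquad\chi\lambda_++\chi^{-1}\lambda_-=0.
\]
Since $\chi^4=e(s)\ne1$, both coefficients vanish, a contradiction.

\emph{Step 4: members with $s\in\ZZ$.} We are left with $\sum\Lambda_\iota w_\iota=0$ on $H$. The frequencies in $\Lambda$ lie in the sets $-c_l/d+\QQ$, so they are nonconstant and holomorphic on $X$. By (B), the ring $R$ generated over $\CC$ by the $e(\pm b)$ is a Laurent polynomial ring. In it each $e(b)$ is a constant times a monomial different from $1$.

Suppose $\Lambda\ne0$, and write $\Lambda_{\nu,n}=\sum p_{\nu,b,k}\,n^ke(nb)$. Apply a suitable $\operatorname{Frac}(R)$-linear form $F\to\operatorname{Frac}(R)$ and clear denominators. We obtain a nonzero relation $\Lambda'$ of the same shape, with coefficients in $R$. A given monomial occurs in $\Lambda'_\iota$ for only finitely many $\iota$. Its coefficients therefore give a finite relation among the $w_\iota$ on $H$, which is a complex linear combination of integer relations with no larger support.

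Let $I_1$ be the set of nonzero rows of $\Lambda'$. Let $\eta_1,\dots,\eta_t$ span, rationally and modulo constants, the group in Proposition \ref{propwind}(2). Apply Lemma \ref{lemval}, and let $v$ be the valuation attached to $\iota=(\nu,n)$. Every finite integer relation $m$ supported on $I_1\times\ZZ$ satisfies
\[
m_\iota=v\Big(\prod u_\kappa^{m_\kappa}\Big)=0.
\]
Hence $\Lambda'_{\nu,n}=0$ outside a set of density zero, so the row $\nu$ is zero. This contradiction shows that $\Lambda=0$.

\emph{Step 5: conclusion.} If members of two families contribute to the same row of $\Lambda$ with frequencies congruent modulo $\QQ$, their arguments are related by \eqref{E1}. So the contribution of each family is zero. For $x_l=(s,z,c)$ this says that
\[
\sum_{m,\beta}\lambda_{m,\beta}\frac{(2\pi i)^m}{(m-1)!}(n+a)^{m-1}e(-(c+\beta)(n+a))=0\qquad(n\in\ZZ).
\]
Hence all $\lambda_{m,\beta}=0$.
\end{proof}

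\section{Algebraic independence and functional equations}

\subsection{From linear to algebraic independence}

\begin{lemma}\label{lemost}
Let $\mathcal H$ be a family of subgroups of $G_0$, closed under finite intersections, and let $E=\bigcup_{H\in\mathcal H}\Omega^H$. Suppose that $y_1,\dots,y_N\in\Omega$ satisfy $(g-1)y_l\in E$ for all $g\in G_0$. If they are algebraically dependent over $E$, then there are $H\in\mathcal H$ and $\lambda_l\in E$, not all zero, with $\sum\lambda_l(g-1)y_l=0$ for all $g\in H$.
\end{lemma}

\begin{proof}
Let $P\in E[T_1,\dots,T_N]$ be a nonzero relation of least total degree, and let $H\in\mathcal H$ fix its coefficients. For $g\in H$ put $\Delta=((g-1)y_l)_l$. The polynomial $P(T+\Delta)-P(T)$ is a relation over $E$ of smaller degree, so it is zero. Hence $P(T+n\Delta)=P(T)$ for all $n\in\ZZ$, which gives $\sum_l\Delta_l\,\partial P/\partial T_l=0$. Take the coefficient of a monomial that occurs in some $\partial P/\partial T_l$.
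\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
We first prove (1) for a curve $X$. Let $\mathcal H$ consist of the subgroups of $G_0$ defined by the vanishing of finitely many $w_\iota$. They are large, and \eqref{mon} shows that the hypothesis of Lemma \ref{lemost} holds. By Proposition \ref{proplin}, the members of the families are algebraically independent over $\sK$.

To pass to $\sD$, fix finitely many \emph{blocks}, a block being given by $(l,\epsilon,\beta)$. A change of branch only adds an element of $\sD$, so we may continue all members of a block along the same path. Let $M$ be the $\sK$-span of $1$ and the members of these blocks, and let $\partial$ be a nonzero rational vector field. By \eqref{ladder},
\begin{align*}
\partial\,\Phi^{(j)}(s,z,c)={}&(\partial s)\Phi^{(j+1)}(s,z,c)+\frac{\partial z}{z}\big(\Phi^{(j)}(s-1,z,c)-c\,\Phi^{(j)}(s,z,c)\big)\\
&-(\partial c)\big(s\,\Phi^{(j)}(s+1,z,c)+j\,\Phi^{(j-1)}(s+1,z,c)\big).
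\end{align*}
Also $\Phi(0,z,c)=(1-z)^{-1}$. So $M/\sK$ is a $\sK[\partial]$-module, the direct sum of its blocks.

Order each block lexicographically: by $(j,k)$ if $s$ is nonconstant, by $(k,j)$ if $s$ is constant and $c$ is not, and by $(-k,j)$ if both are constant. (For integer $s$, order by $m$.) In each case $\partial$ raises the first entry of the leading term of any nonzero element by one. Thus $M/\sK$ is torsion-free.

The ring $\sK[\partial]$ is a left and right principal ideal domain, so finitely generated torsion-free modules over it are free. Hence any finite set of members lies in the $\sK$-span of $1$ and of derivatives $\partial^n\eta_1,\dots,\partial^n\eta_t$ $(n\geq0)$ of elements of $M$, these derivatives being linearly independent modulo $\sK$. They are then algebraically independent over $\sK$; that is, the $\eta_j$ are differentially independent. By additivity of differential transcendence degree, they remain so over $\sD$. The chosen members are affine-linear forms in the $\partial^n\eta_j$ with independent linear parts. So they are algebraically independent over $\sD$.

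Now let $\dim X>1$, and suppose there is a nontrivial relation. Its coefficients and their derivatives, along a fixed basis of rational vector fields, have finite transcendence degree over some countable subfield $\sK_0\subset\sK$. Together with $\sK_0$ and the $s_l,z_l,a_l,c_l$, they generate a countable field $F$. By Baire's theorem there is a point of $U$ at which all nonzero elements of $F$ are holomorphic and nonzero. We may also require that the vector fields form a basis there, that the members in the relation are holomorphic there, and that every nonconstant $s_l$, $z_l$, $c_l$ has nonzero differential.

Take a smooth affine curve through this point with general tangent direction. Restriction to the curve is injective on $F$. So the arguments remain inequivalent and nondegenerate, the conditions $s_l\notin\ZZ$ persist, and the coefficients remain nonzero and differentially algebraic. This contradicts the case of curves.

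For (2), enlarge $\Sigma$ to contain the given discrete set. A tower corresponds to a finite chain of subgroups of $G$, each of finite index in the preceding one or normal in it with cyclic quotient. Intersecting the chain with $G_0$ gives a large subgroup. By Proposition \ref{proplin}, this subgroup does not fix $\Phi(x)$.
\end{proof}

\subsection{Functional equations}

\begin{proof}[Proof of Theorem \ref{thC}]
(1) In case (a), $\Phi(x)$ is a rational function of $z$ and $c$ (a polynomial in $c$ if $z\equiv 1$). In case (c), and in case (b) with $z$ constant, the function is meromorphic on $X$. In case (b) with $c$ constant, it is obtained by repeated integration, by \eqref{ladder}. The converse is contained in Theorem \ref{thB}.

(2) Choose a representative $x=(s,z,c)$ in each equivalence class of nondegenerate arguments that occurs. If $x'$ is related to $x$ by \eqref{E2}, then $a'$ is holomorphic on $X$. So \eqref{lerch} expresses $\Phi^{(j)}(x')$ through the arguments $(1-s',e(-c'),a')$ and $(1-s',e(c'),1-a')$, both of which are related to $x$ by \eqref{E1}. When $c'$ is a constant integer, shift it to $1$ and use \eqref{lerch} with $c=1$. When $z'\equiv1$, use \eqref{lerch} with $a=0$; under our conventions this is Hurwitz's formula \cite[\S1.10]{Er}.

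All arguments in the class now have the form \eqref{E1}. Choose $M\ge1$ so that $N=M/|\rho|$ and $N\alpha$ are integers for each of them. Then \eqref{dist} leads to arguments
\[
\big(s+k,\ z^{\epsilon M},\ \epsilon(c/M+\beta)\big),\qquad\epsilon=\pm1,\quad\beta\in\QQ.
\]
If $s\in\ZZ$, use \eqref{inv} to remove $\epsilon=-1$. Use \eqref{shift} to bring $\beta$ into $[0,1)$, and \eqref{mon} to adjust the branches.

Each $y_l$ has now been written as an affine-linear form $\ell_l$ over $\sD$ in members of the families $\sF(s,z^M,c/M)$. These members are algebraically independent by Theorem \ref{thB}. So the ideal of relations is the kernel of the substitution $T_l\mapsto\ell_l$. That kernel is generated by the affine-linear relations among the $\ell_l$, which follow from the identities just used.
\end{proof}

\subsection{Differential equations}

\begin{proof}[Proof of Theorem \ref{thD}]
(1) Put $\vartheta=z\partial_z+c$. Modulo $LY$ and its derivatives, any derivative of $Y$ involving both $\partial_z$ and $\partial_c$ is a combination of derivatives of lower order. So every differential polynomial is congruent to a polynomial in
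\[
\partial_s^j\partial_c^kY\quad(j,k\ge0),\qquad\partial_s^j\vartheta^kY\quad(j\ge0,\ k\ge1).
\]
At $Y=\Phi$ these become
\[
\partial_s^j\big[(-1)^ks(s+1)\cdots(s+k-1)\Phi(s+k,z,c)\big]\qquad\text{and}\qquad\Phi^{(j)}(s-k,z,c).
\]
They are related to members of $\sF(s,z,c)$ by an invertible triangular substitution, so they are algebraically independent over $\sD$. For fixed $s\notin\ZZ$, take $j=0$. For $s=m$, the additional generator eliminates $\vartheta^kY$ for $k\ge m$. The remaining functions are nonzero multiples of the $\Phi(n,z,c)$ with $n\ge1$.

(2) Let $Q\in A$ annihilate $\Phi$. The same reduction gives $pQ=Q_1L$, with $0\neq p\in\CC[z,c]$ and $Q_1\in A$. To cancel the irreducible factors $p_0$ of $p$ one at a time, it suffices that right multiplication by $L$ be injective on $A/p_0A$.

If $p_0\nmid z$, this holds because the principal symbol of $L$ is nonzero modulo $p_0$. If $p_0=z$, then $A/zA=\bigoplus_n\partial_z^n\,\CC[c,\partial_c]$. On the $n$-th summand $L$ acts as right multiplication by $(n+c)\partial_c+s$, which is injective. Hence $Q\in AL$. The characteristic variety of $A/AL$ is a hypersurface in $\CC^4$.
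\end{proof}

\section{Specialization: deformed polylogarithms}

\begin{proof}[Proof of Theorem \ref{thE}]
A relation involves only finitely many generators of $\mathcal P$. Restrict to a curve as in the proof of Theorem \ref{thB}, and pass to a finite cover on which all the algebraic functions involved are rational. We may then take $\Sigma$ finite. Each $e(f_\nu)$ is a nonconstant rational function, so $\per_\nu\ne0$.

Let $G^{(N)}$, $N\ge2$, be the terms of the lower central series of $G$; they lie in $G_0$. The functions $u^\gamma$ and $\log u$ are fixed by $G^{(2)}$. Each $Li_m(u)$ is fixed by some $G^{(N)}$, since its monodromy is unipotent. The monodromy functions in \eqref{mon} are fixed by $G_0$. So Lemma \ref{lemost} applies, and gives a relation
\[
\sum\Lambda_\iota w_\iota=0\quad\text{on some }G^{(N)},
\]
with $\Lambda$ as in \eqref{main}. Step 5 of the proof of Proposition \ref{proplin} used only the inequivalence of the arguments, and it shows that some row $\nu$ of $\Lambda$ is nonzero.

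This row is an exponential polynomial in $n$. Its bases are not roots of unity, because $c_l\notin\QQ$. Hence no product of operators $D_\tau$ with $\tau\notin G_\nu$ annihilates it. By \eqref{comm}, applying $N-1$ such operators gives a relation on $G_0$. Lemma \ref{lemsep} then gives a nonzero relation $\Lambda'$ on $G_\nu$, supported on rows of the form \eqref{normal}.

Here $e(f)$ and the $e(h_\mu)$ are rational functions, so the $h_\mu$ are constant. Given $(\mu,n)$, the function $e(f)$ takes the value $e(-h_\mu-n/\rho_\mu)$ at some point of the completed curve. A suitable conjugate $g$ of a small loop about this point lies in $G_\nu$, and its image under $f$ is a small loop about $-h_\mu-n/\rho_\mu$. The constants $h_\mu+n/\rho_\mu$ are distinct. So $w_{\mu,n}(g)\ne0$, while all other winding numbers in these rows vanish on $g$. Thus $\Lambda'_{\mu,n}=0$ for every $(\mu,n)$, a contradiction.
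\end{proof}

\begin{proof}[Proof of Corollary \ref{corF}]
The $x_l$ are nondegenerate. Restricted to $t=0$, a relation \eqref{E1} would make two of the $R_l$ multiplicatively dependent, and a relation \eqref{E2} would make one of them constant. Neither occurs, as their divisors show. So Theorem \ref{thB} applies. The second assertion follows in the same way from Theorem \ref{thE}.
\end{proof}

\section{Further directions}

(1) Our arguments are globally defined on an algebraic variety. Some global hypothesis is needed, since locally one can solve a prescribed relation for one of the arguments. We have not treated general multivalued elementary arguments, such as $c=\log\log t$.

(2) Theorem \ref{thC} places the degenerate functions in the coefficient field, and so does not describe the relations among them over smaller fields. Theorem \ref{thE} does this for deformed polylogarithms of rational functions with $c\notin\QQ$, and $c\in\QQ$ leads back to the classical polylogarithms. The remaining cases include the Riemann zeta function and the polygamma functions. These are single-valued, so our method does not reach them.

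(3) We have not included the derivatives $\Phi^{(j)}$, $j\geq1$, at constant integer values of $s$. They include $\log\Gamma(c)$, so the list of degenerate cases would have to be enlarged.

\end{document}
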